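\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Partial regularity for rapidly rotating convection]
{Partial regularity for a three-dimensional rapidly rotating convection model at finite Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the reduced model of rapidly rotating convection in tall columns at finite Prandtl number. Its viscosity acts only horizontally, and its global regularity is an open problem. We prove a theorem of Caffarelli--Kohn--Nirenberg type for large data and all values of the parameters. When the mean temperature is constant on the fast time scale, there is a global weak solution whose singular set has zero three-dimensional anisotropic Hausdorff measure. In particular, almost every horizontal plane is free of singularities for all time. When the mean temperature responds instantaneously to the heat flux, a smooth solution can first break down only on a compact null set of heights. We also obtain global well-posedness at large Prandtl number, and global well-posedness for all data under horizontal hyperviscosity of the critical order five. None of these results uses vertical dissipation. The main tool is an interaction inequality for inertial waves with different vertical speeds.
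\end{abstract}

\maketitle

\section{Introduction}

Convection in a rotating fluid is governed by the Boussinesq equations
\begin{align*}
&\partial_t\vec u+\vec u\cdot\nabla\vec u+\frac1{Ro}\,\vec e_3\times\vec u+\nabla p=\frac1{Re}\Delta\vec u+\Gamma\theta\,\vec e_3,\qquad \nabla\cdot\vec u=0,\\
&\partial_t\theta+\vec u\cdot\nabla\theta=\frac1{Pe}\Delta\theta .
\end{align*}
Fast rotation can regularize a flow. For fixed data, the rotating Navier--Stokes equations have global regular solutions once the Rossby number $Ro$ is small \cite{BMN}; see \cite{FWW} for the case of horizontal dissipation. Rapidly rotating convection lies outside that regime, because it takes place in columns whose aspect ratio is comparable to $Ro$. In this limit Julien, Knobloch and Werne \cite{JKW} and Sprague et al.\ \cite{SJKW} obtained the system
\begin{align}
&w_t+\mathbf u\cdot\nabla_hw+\psi_z=\frac{Ra}{Pr}\theta'+\Delta_hw,\label{m1}\\
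&\omega_t+\mathbf u\cdot\nabla_h\omega-w_z=\Delta_h\omega,\label{m2}\\
&\theta'_t+\mathbf u\cdot\nabla_h\theta'+w\overline\theta_z=\frac1{Pr}\Delta_h\theta',\label{m3}\\
&\overline\theta_{\mathsf T}+(\overline{\theta'w})_z=\frac1{Pr}\overline\theta_{zz},\label{m4}
\end{align}
also called the non-hydrostatic quasi-geostrophic equations. Here $\nabla_h$ and $\Delta_h$ act in the horizontal variables, $\mathbf u=\nabla_h^\perp\psi=(-\psi_y,\psi_x)$, $\omega=\Delta_h\psi$, and $w$ is the vertical velocity. A bar denotes the horizontal mean, $\theta'$ is the temperature fluctuation, and $\mathsf T$ is a slow time. The parameters are the Rayleigh number $Ra\ge0$ and the Prandtl number $0<Pr<\infty$.

Cao, Guo and Titi \cite{CGT4} state the global well-posedness of \eqref{m1}--\eqref{m4} as an open problem. They identify the main obstacle: the terms $\psi_z$ and $w_z$ contain vertical derivatives, and nothing smooths the solution vertically. Their own theorems remove this obstacle in one of two ways. In \cite{CGT2} a vertical dissipation term is added to \eqref{m2}, as in their work \cite{CGT1} on the related Hasegawa--Mima model. In \cite{CGT3,CGT4} the Prandtl number is infinite, so that inertia disappears and the velocity is a linear function of $\theta'$ with some vertical smoothing. We know of no earlier regularity theory for general large solutions when neither change is made.

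For the Navier--Stokes equations, the basic result of this kind is the partial regularity theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}. It has been extended to hyperdissipation \cite{KP,CDM} and to four dimensions \cite{DD,DG,Wu}. Those methods do not apply here. Without buoyancy, the velocity $V=(\mathbf u,w)$ has the scaling
\begin{equation}\label{scaling}
V\mapsto rV(rx,ry,r^3z,r^2t),
\end{equation}
so the energy is as supercritical as it is for the Navier--Stokes equations in \emph{five} dimensions, a case beyond the reach of the classical approach (see the discussion in \cite{DG}). Moreover, the dissipation gives neither integrability nor compactness in $z$. The energy does not even control the cubic term in the local energy inequality.

In this paper we prove a partial regularity theorem for \eqref{m1}--\eqref{m4} by treating $\psi_z$ and $w_z$ as a source of estimates. These terms make the model a symmetric hyperbolic system in $(z,t)$, in which a wave with horizontal wave vector $k$ travels vertically with speed $\pm1/|k|$. Waves with different speeds overlap only briefly, and waves with the same speed do not interact. We express both facts in one quartic inequality, which controls the transfer of energy between scales without any vertical derivative. We do not decide whether singularities actually occur.

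Several ingredients come from earlier work. The helical decomposition and the form of its triad coefficients are those of Waleffe \cite{Wal}. The one-dimensional interaction functional goes back to Bony \cite{Bony}. Versions of it appear in the work of Planchon and Vega \cite{PV} and Ifrim and Tataru \cite{IT}, and as the div--curl lemma used by Zhou and collaborators \cite{HTZ}. Truncated frequency weights are in the spirit of \cite{CKSTT}, and the final covering argument is that of \cite{CKN}. The new steps are the flux estimate of Lemma \ref{lem-flux}, the pointwise bound of Proposition \ref{prop-modes}, and the regularity criterion of Proposition \ref{prop-eps}.

\section{Main results}

We first write the model in a form that covers both usual treatments of the mean temperature. We then state four theorems, two on partial regularity and two on global well-posedness.

\subsection{The Model}

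Let $\T=\R/2\pi\mathbb Z$ and $\Omega=\T^2\times\T$. From now on we write $\theta$ for $\theta'$, and we put
\[
\Gamma=\frac{Ra}{Pr},\qquad \kappa=\frac1{Pr},\qquad \Lambda=(-\Delta_h)^{1/2},\qquad d(K)=K^2+\nu K^\gamma,
\]
where $\nu\ge0$ and $\gamma\ge5$. We study the system
\begin{align}
&w_t+\mathbf u\cdot\nabla_hw+\psi_z+d(\Lambda)w=\Gamma\theta,\label{e1}\\
&\omega_t+\mathbf u\cdot\nabla_h\omega-w_z+d(\Lambda)\omega=0,\label{e2}\\
&\theta_t+\mathbf u\cdot\nabla_h\theta+Gw=\kappa\Delta_h\theta,\label{e3}\\
&G=G_0(z)+\frac\sigma\kappa\big(\overline{w\theta}-q\big),\qquad q(t)=\frac1{2\pi}\int_\T\overline{w\theta}\,dz,\label{e4}
\end{align}
for $w,\psi,\theta$ with zero horizontal mean. Here $G_0\in C^\infty(\T)$ is given and $\sigma\in\{0,1\}$.

The physical model is the case $\nu=0$, with $G=\overline\theta_z$. If $\sigma=0$, we have \eqref{m1}--\eqref{m3} at a fixed value of the slow time. If $\sigma=1$ and $G_0$ is constant, we have \eqref{m1}--\eqref{m4} with $\overline\theta_{\mathsf T}$ omitted. The latter simplification is the one made in \cite{CGT4}, where $G_0=0$.

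\subsection{Notations}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\T^2)$ with normalized measure. Thus $\|V\|$ is a function of $(z,t)$, and we set $\|V\|_2^2=\int_\T\|V\|^2dz$. Double integrals are taken in $dz\,dt$. A hat denotes a horizontal Fourier coefficient, and $\Lambda_N=\min(\Lambda,N)$. The letter $C$ denotes absolute constants unless stated otherwise. The space of velocities on a horizontal plane is
\[
H=\{V=(\mathbf u,w)\in L^2(\T^2;\R^3):\ \overline V=0,\ \nabla_h\cdot\mathbf u=0\}.
\]

In accordance with \eqref{scaling}, let
\[
B_r(z_0,t_0)=\{(z,t):|z-z_0|<r^3,\ |t-t_0|<r^2\}.
\]
These are the balls of a metric in which the $(z,t)$-plane has dimension five. We write $\mathcal P^3$ for the three-dimensional Hausdorff measure of this metric. Thus $\mathcal P^3(\Sigma)=0$ means that $\Sigma$ can be covered by balls $B_{r_i}$ with $\sum r_i^3$ arbitrarily small.

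A \emph{global weak solution} is a pair $(V,\theta)$, weakly continuous from $[0,\infty)$ into $L^2(\T;H)\times L^2(\Omega)$, with $\Lambda V,\Lambda\theta\in L^2(\Omega\times(0,T))$ for all $T$, that solves the system in the sense of distributions. Smooth data generate a unique smooth solution on a maximal interval $[0,T_*)$, and this solution depends continuously on the data (see Subsection \ref{sec-energy}).

\subsection{Statements of Main Results}

The first theorem holds for all time and for data of any size.

\begin{theorem}[\textbf{Partial regularity of global weak solutions}]\label{thm-weak}
Let $\nu=0$ and $\sigma=0$. Let $V_0\in L^\infty(\T;H)$, and let $\theta_0\in L^2(\Omega)$ with $\overline{\theta_0}=0$. Then \eqref{e1}--\eqref{e4} has a global weak solution with these initial data and the following properties.
\begin{enumerate}
\item[(i)] For every $T$ there is a constant $C_T$ such that $|\widehat V(k,z,t)|\le C_T|k|^{12}$ for all $k$ and almost all $(z,t)\in\T\times(0,T)$.
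\item[(ii)] There is a relatively closed set $\Sigma\subset\T\times(0,\infty)$ with
\[
\mathcal P^3(\Sigma)=0
\]
such that every point outside $\Sigma$ has a neighborhood $I\times I'$ on which
\[
\Lambda^nV\in L^\infty(\T^2\times I\times I'),\qquad \Lambda^n\theta\in L^2\big(I;L^\infty(\T^2\times I')\big)\qquad\text{for all }n\ge0 .
\]
\item[(iii)] For almost every height $z$, the half-line $\{z\}\times(0,\infty)$ does not meet $\Sigma$.
\end{enumerate}
\end{theorem}

At the first singular time of a smooth solution we obtain regularity in all the space variables, for both values of $\sigma$.

\begin{theorem}[\textbf{Partial regularity at the first singular time}]\label{thm-first}
Let $\nu=0$ and $\sigma\in\{0,1\}$, and suppose that a smooth solution has $T_*<\infty$. Then there is a nonempty compact set $\Sigma_*\subset\T$ of Lebesgue measure zero such that all spatial derivatives of $V$ and $\theta$ are bounded on $\T^2\times I\times[0,T_*)$ for every compact $I\subset\T\setminus\Sigma_*$. Moreover, there is an absolute constant $\varepsilon_0>0$ such that, for all small $r$ and all $z_0\in\Sigma_*$,
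\begin{equation}\label{conc}
\frac1{r^3}\int_{T_*-r^2}^{T_*}\int_{|z-z_0|<r^3}\|\nabla_hV\|^2\,dz\,dt\ge\frac{\varepsilon_0}2 .
\end{equation}
\end{theorem}

The criterion behind these two theorems also gives two global well-posedness results. The first concerns the unmodified model.

\begin{theorem}[\textbf{Global well-posedness at large Prandtl number}]\label{thm-Pr}
Let $\nu=0$, $G_0=0$ and $\sigma\in\{0,1\}$. There is an absolute constant $c_0>0$ such that $T_*=\infty$ for all smooth data with
\[
\|\Delta_hV_0\|_2^2+\frac{Ra^2}{Pr}\|\theta_0\|_2^2\le c_0 .
\]
\end{theorem}

This condition does not restrict the vertical derivatives of the data. In the scaling that leads to the infinite Prandtl number models of \cite{CGT3,CGT4}, one has $V_0=Pr^{-1}\widetilde V_0$ with $\widetilde V_0$ fixed. Thus arbitrary smooth $\widetilde V_0,\theta_0$ and arbitrary $Ra$ give a global smooth solution as soon as $Pr\ge C(\|\Delta_h\widetilde V_0\|_2+Ra^2\|\theta_0\|_2^2)$.

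The last theorem shows that horizontal dissipation alone gives global regularity for all data once its order is high enough. The order $\gamma=5$ is the one at which the energy becomes scale invariant, so it plays the role of the Lions exponent for this model.

\begin{theorem}[\textbf{Global well-posedness with horizontal hyperviscosity}]\label{thm-hyper}
Let $\nu>0$, $\gamma\ge5$ and $\sigma\in\{0,1\}$. Then $T_*=\infty$ for all smooth data.
\end{theorem}

\begin{remark}
Theorem \ref{thm-weak} cannot assert vertical regularity. Indeed, let $G_0=0$ and $\theta=0$. Then $w=\psi=e^{-t}F(z-t)\cos x$ is a solution for every $F\in L^\infty(\T)$.
\end{remark}

\begin{remark}
For $\sigma=1$, the proof of Theorem \ref{thm-weak} still produces a limit that satisfies \eqref{e1}, \eqref{e2} and (i)--(iii). However, the term $Gw$ in \eqref{e3} is then cubic, and we have not been able to identify its weak limit. This is the only reason for the hypothesis $\sigma=0$.
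\end{remark}

\section{An Interaction Inequality}

Throughout this section the solution is smooth.

\subsection{Helical Waves and Balance Laws}

Define a self-adjoint operator on $H$ by
\[
SV=-(\nabla_h,0)\times V=(\nabla_h^\perp w,-\omega).
\]
Then $S^2=\Lambda^2$ and $S^{-1}V=(-\nabla_h^\perp\Delta_h^{-1}w,\psi)$. Let $\mathbb P$ be the orthogonal projection onto $H$, and let $f=\Gamma\theta\,\vec e_3$. Equations \eqref{e1}--\eqref{e2} become
\begin{equation}\label{Veq}
V_t+S^{-1}V_z+d(\Lambda)V=B(V)+f,
\end{equation}
where $B(V)=-\mathbb P(\mathbf u\cdot\nabla_hV)=-\mathbb P(V\times SV)$.

The complexification of $H$ has an orthonormal basis of eigenfunctions $e_a=\xi_ae^{ik_a\cdot(x,y)}$ of $S$. It is indexed by $a=(k_a,\pm)$ with $k_a\in\mathbb Z^2\setminus\{0\}$, and the eigenvalues are $s_a=\pm|k_a|$. We write $V=\sum_aV_a(z,t)e_a$. By \eqref{Veq}, the coefficient $V_a$ is transported vertically with speed
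\[
v_a=1/s_a\in[-1,1].
\]

For $k_a+k_b+k_c=0$ put $\Xi_{abc}=\det(\xi_a,\xi_b,\xi_c)$. Then
\begin{equation}\label{Xi}
|\Xi_{abc}|\le1,\qquad |s_b-s_c|\,|\Xi_{abc}|\le2|k_a| .
\end{equation}
To see the second bound, multiply the identity
\[
e_b\cdot\nabla e_c+e_c\cdot\nabla e_b=\nabla(e_b\cdot e_c)+(s_c-s_b)\,e_b\times e_c
\]
by $e_a$ and average over $\T^2$, using $\xi_b\cdot k_c=-\xi_b\cdot k_a$ and $\xi_c\cdot k_b=-\xi_c\cdot k_a$. Since $V\times SV=\frac12\sum_{b,c}(s_c-s_b)V_bV_c\,e_b\times e_c$, we obtain
\begin{equation}\label{Ba}
|B(V)_a|\le\sum_{k_b+k_c=k_a}\min\big(|s_b-s_c|,|k_a|\big)\,|V_b|\,|V_c| .
\end{equation}

For a real function $\mu(s)$, write $\mu_a=\mu(s_a)$ and define
\[
\rho_\mu=\sum_a\mu_a|V_a|^2,\qquad J_\mu=\sum_a\mu_av_a|V_a|^2,\qquad \Pi_\mu=\langle B(V),\mu(S)V\rangle .
\]
Equation \eqref{Veq} gives the balance law
\begin{equation}\label{bal}
\partial_t\rho_\mu+\partial_zJ_\mu+2\rho_{d\mu}=2\Pi_\mu+2\langle f,\mu(S)V\rangle,
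\end{equation}
where $d\mu$ stands for the function $d(|s|)\mu(s)$. The cubic term is
\begin{equation}\label{Pi}
\Pi_\mu=-\overline{\det(V,SV,\mu(S)V)}=-\frac16\sum_{k_a+k_b+k_c=0}D_{abc}\,\Xi_{abc}\,V_aV_bV_c,
\end{equation}
where
\begin{equation}\label{D}
D_{abc}=\det\begin{pmatrix}1&1&1\\ s_a&s_b&s_c\\ \mu_a&\mu_b&\mu_c\end{pmatrix}
=(\mu_a-\mu_b)(s_c-s_b)+(\mu_c-\mu_b)(s_b-s_a).
\end{equation}
In particular, $\Pi_1=0$.

\subsection{The Interaction Functional}

The following lemma is well known; compare \cite{Bony} and \cite[Lemma 4.1]{HTZ}.

\begin{lemma}\label{lem-bony}
Let $\rho_i,J_i$, $i=1,2$, be smooth and compactly supported on $\R\times[t_1,t_2]$. Put $F_i=\partial_t\rho_i+\partial_zJ_i$ and $\cM_i=\sup_t\int|\rho_i|\,dz+\iint|F_i|$. Then, for all $z_0,v\in\R$,
\[
\Big|\iint(\rho_1J_2-J_1\rho_2)\Big|\le2\cM_1\cM_2,\qquad
\Big|\int_{t_1}^{t_2}(J_1-v\rho_1)(z_0+vt,t)\,dt\Big|\le2\cM_1 .
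\]
\end{lemma}

\begin{proof}
Let $R=\int_{-\infty}^z\rho_1$ and $\Phi=\int_{-\infty}^zF_1$, so that $R_t=-J_1+\Phi$. Integrate in time the two identities
\[
\frac d{dt}\int R\rho_2\,dz=\int\big(\rho_1J_2-J_1\rho_2+\Phi\rho_2+RF_2\big)\,dz,\qquad
\frac d{dt}R(z_0+vt,t)=v\rho_1-J_1+\Phi .\qedhere
\]
\end{proof}

We regard solutions as periodic functions of $z\in\R$. Given a cutoff $\chi(z,t)\ge0$, we write $\cM(\mu)$ for the quantity $\cM$ associated with the pair $(\chi\rho_\mu,\chi J_\mu)$. By \eqref{bal}, the corresponding source is
\begin{equation}\label{source}
F=\chi_t\rho_\mu+\chi_zJ_\mu+2\chi\big(\Pi_\mu+\langle f,\mu(S)V\rangle-\rho_{d\mu}\big).
\end{equation}

Fix $N\ge1$ and define
\[
\lambda(s)=\min(|s|,N),\qquad g(s)=\sgn(s)\Big(\frac1{\lambda(s)}-\frac1N\Big).
\]
As a function of the speed $1/s$, the weight $g$ is nondecreasing and has Lipschitz constant one. Hence, for every weight $h\ge0$,
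\begin{align}
\cW_h:=\rho_hJ_{gh}-J_h\rho_{gh}
&=\frac12\sum_{a,b}h_ah_b(g_a-g_b)(v_a-v_b)|V_a|^2|V_b|^2\notag\\
&\ge\frac12\sum_{a,b}h_ah_b(g_a-g_b)^2|V_a|^2|V_b|^2 .\label{W}
\end{align}
Lemma \ref{lem-bony} now gives the interaction inequality
\begin{equation}\label{inter}
\iint\chi^2\cW_h\le2\cM(h)\cM(gh).
\end{equation}

\subsection{Estimate of the Cubic Term}

The right-hand side of \eqref{inter} contains cubic terms. The key point is that they are bounded in turn by the left-hand side.

We say that $\mu$ is \emph{of order $p$} if it is Lipschitz on $\R$, satisfies $\mu(0)=0$ and $|\mu'(s)|\le C|s|^{p-1}$, and takes a single constant value on $\{|s|\ge N\}$. For example, $\lambda^5$ is of order $5$, while $\lambda^4$ and $g\lambda^5$ are of order $4$.

\begin{lemma}\label{lem-flux}
The following estimates hold at every point $(z,t)$.
\begin{enumerate}
\item[(a)] If $|\mu_a-\mu_b|\le\beta|g_a-g_b|$ for all $a,b$, then $|\Pi_\mu|\le C\beta N^2\,\cW_1^{1/2}\|V\|$.
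\item[(b)] If $\mu$ is of order $p\in\{4,5\}$, then $|\Pi_\mu|\le C\,\cW_{\lambda^5}^{1/2}\,\|\Lambda_N^{p-2}V\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|D_{abc}\Xi_{abc}|$ is symmetric, we may restrict the sum in \eqref{Pi} to $|k_a|\le|k_b|\le|k_c|$. Then $|k_c|\le2|k_b|$. In both (a) and (b), $\mu$ is constant for $|s|\ge N$. Therefore $D_{abc}=0$ unless $|k_a|<N$, and the second term in \eqref{D} vanishes unless $|k_b|<N$. Note also that two members of a triad determine the third up to its sign.

(a) By \eqref{Xi} and \eqref{D},
\[
|D_{abc}\Xi_{abc}|\le2N\beta\big(|g_a-g_b|\,1_{|k_a|<N}+|g_b-g_c|\,1_{|k_b|<N}\big).
\]
There are at most $CN^2$ modes with $|k|<N$, so the claim follows from \eqref{W} and the Cauchy--Schwarz inequality.

(b) Let $|k_a|<N$ and put $\delta=\lambda_a|g_a-g_b|$. We always have $\delta\ge1-\lambda_a/\lambda_b$, and we have $\delta\ge1-\lambda_a/N$ when $s_as_b<0$. We claim that
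\begin{equation}\label{coef}
|D_{abc}\Xi_{abc}|\le C\lambda_a\lambda_b^p\,\delta .
\end{equation}

Suppose first that $s_as_b>0$ or $\lambda_a\le N/2$. Then $\tilde s_b=\sgn(s_b)\lambda_b$ satisfies $|s_a-\tilde s_b|\le4\lambda_b\delta$. Since $\mu_b=\mu(\tilde s_b)$, we get $|\mu_a-\mu_b|\le C\lambda_b^p\delta$, and \eqref{Xi} bounds the first term of \eqref{D} as required. For the second term we may assume $|k_b|<N$. Then $s_b=\tilde s_b$, and
\[
|\mu_c-\mu_b|\,|\Xi_{abc}|\le C\lambda_b^{p-1}|s_c-s_b|\,|\Xi_{abc}|\le C\lambda_b^{p-1}\lambda_a .
\]
This proves \eqref{coef} in this case.

Suppose next that $s_as_b<0$ and $\lambda_a>N/2$. Each of $\mu_a,\mu_b,\mu_c$ differs from $\mu(N)$ by at most $CN^{p-1}(N-\lambda_a)\le CN^p\delta$. Thus both terms of \eqref{D} contribute at most $CN^{p+1}\delta$, and \eqref{coef} holds again.

By \eqref{W}, \eqref{coef} and the Cauchy--Schwarz inequality,
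\[
|\Pi_\mu|\le C\,\cW_{\lambda^5}^{1/2}\Big(\sum_c\lambda_c^{2p-5}|V_c|^2\sum_{|k_a|\le\lambda_c}\frac1{|k_a|}\Big)^{1/2}.
\]
The inner sum is at most $C\lambda_c$, which gives (b).
\end{proof}

\section{Global A Priori Estimates}

In this section and the next, $(V,\theta)$ is a smooth solution on $[0,T)$ with $T<\infty$. We write $C_*$ for constants that depend only on $T,\Gamma,\kappa$ and on upper bounds for $\sup|G_0|$, $\sup_z\|V_0\|$ and $\|\theta_0\|_2$. These constants are \emph{independent of $\nu$}. Whenever we absorb a term, we first stop the time integrals short of their upper limit, so that all quantities are finite.

\subsection{Local Solutions and Energy Estimates}\label{sec-energy}

The linear parts of \eqref{Veq} and \eqref{e3} generate contraction semigroups on $H^n(\Omega)$ that gain one horizontal derivative at the cost of a factor $t^{-1/2}$. The remaining terms are polynomial in the unknowns and lose at most one horizontal derivative. Since $H^n(\Omega)$ is an algebra for $n\ge2$, the contraction principle gives local existence, uniqueness and continuous dependence in these spaces. A smooth solution can be continued as long as its $H^2$ norm stays bounded.

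On each horizontal plane, \eqref{e3} and \eqref{e4} give
\begin{equation}\label{thlevel}
\frac12\partial_t\|\theta\|^2+\kappa\|\Lambda\theta\|^2+\kappa(G-G_0)^2=-G_0\overline{w\theta}-q\,(G-G_0).
\end{equation}
The last term has zero integral in $z$. Together with \eqref{bal} for $\mu=1$ and Gr\"onwall's inequality, this yields
\begin{equation}\label{energy}
\sup_{t<T}\big(\|V\|_2^2+\|\theta\|_2^2\big)+\int_0^T\big(\|d(\Lambda)^{1/2}V\|_2^2+\|\Lambda\theta\|_2^2\big)\,dt\le C_* .
\end{equation}
In particular $|q|\le C_*$. Returning to \eqref{thlevel}, we find
\begin{align}
\Theta(z)^2&:=\sup_{t<T}\|\theta\|^2+\int_0^T\big(\|\Lambda\theta\|^2+G^2\big)\,dt\notag\\
&\le C_*\Big(1+\|\theta_0(z)\|^2+\int_0^T\|w(z,t)\|^2dt\Big).\label{Theta}
\end{align}
Consequently, for every $z_0$ and every $a$,
\begin{equation}\label{Thetaline}
\int_\T\Theta^2\,dz\le C_*,\qquad \int_0^T\Theta(z_0+v_at)^2\,dt\le C_*|k_a| .
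\end{equation}

\subsection{Pointwise Bounds for the Fourier Modes}

The energy bounds each mode only in $L^2_z$. The interaction inequality improves this to a pointwise bound, with no smallness assumption.

\begin{proposition}\label{prop-modes}
For every $a$, we have $|V_a|\le C_*|k_a|^{12}$ on $\T\times[0,T)$.
\end{proposition}

\begin{proof}
Fix $a$ and a line $\ell=\{z=z_0+v_at\}$, and take $N=2|k_a|$. Let $\chi(z)$ be a standard cutoff equal to one for $|z-z_0|\le T$. By \eqref{source} and \eqref{energy},
\[
\cM(\mu)\le C_*+2\iint\chi|\Pi_\mu|\qquad\text{whenever }\sup_b|\mu_b|\le1 .
\]
Let $Z^2=\iint\chi^2\cW_1$. Since $\Pi_1=0$, we have $\cM(1)\le C_*$, while Lemma \ref{lem-flux}(a) gives $\cM(g)\le C_*(1+N^2Z)$. The right-hand side of \eqref{inter} with $h=1$ is therefore linear in $Z$, and we conclude that $Z\le C_*N^2$.

The numbers $|k_b|^2$ are integers and $|g_a|=1/N$. Hence
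\[
|v_b-v_a|\ge|g_b-g_a|\ge N^{-3}\qquad\text{if }s_b\ne s_a .
\]
It follows that $\mu_b=\sgn(v_b-v_a)=\sgn(g_b-g_a)$ satisfies the hypothesis of Lemma \ref{lem-flux}(a) with $\beta=2N^3$. Thus $\cM(\mu)\le C_*N^7$.

Let $P$ be the projection onto the eigenspace of $S$ with eigenvalue $s_a$, and put $V'=V-PV$. Since
\[
J_\mu-v_a\rho_\mu=\sum_b|v_b-v_a|\,|V_b|^2\ge N^{-3}\|V'\|^2,
\]
the second estimate of Lemma \ref{lem-bony} gives
\begin{equation}\label{transv}
\int_\ell\|V'\|^2dt\le C_*N^{10}.
\end{equation}

Finally, $SPV=s_aPV$ implies $\det(V,SV,PV)=\det(V',SV',PV)$. So $\langle B(V),PV\rangle=\langle B(V'),PV\rangle$, and along $\ell$ we have
\[
\frac12\frac d{dt}\|PV\|^2\le\big(\|PB(V')\|+\|f\|\big)\|PV\| .
\]
By \eqref{Ba}, $\|PB(V')\|\le CN^2\|V'\|^2$. Integrating along $\ell$ and using \eqref{Thetaline} and \eqref{transv}, we obtain $\|PV\|\le C_*N^{12}$.
\end{proof}

\section{An $\varepsilon$-Regularity Criterion}

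Fix $z_0\in\T$, $0<t_0\le T$ and a frequency $L\ge1$. Put $\tau=1/d(L)\le L^{-2}$. For $0<\vartheta\le1$ define
\[
Q(\vartheta)=\{|z-z_0|<\vartheta\tau/L,\ \ \max(0,t_0-\vartheta\tau)<t<t_0\},\qquad Q=Q(1),
\]
and set
\begin{equation}\label{E}
\cE=L^2\iint_Q\|\Lambda_L^{3/2}V\|^2+\frac1L\iint_Q\|\Lambda f\|^2+\frac{1_{t_0<\tau}}{L}\|\Lambda^2V_0\|_2^2 .
\end{equation}
The first term is at most $L^3\iint_Q\|\nabla_hV\|^2$. When $\nu=0$, this is the scale invariant dissipation at the scale $r=1/L$.

\begin{proposition}\label{prop-eps}
There is an absolute constant $\varepsilon_0>0$ with the following property. If $\cE\le\varepsilon_0$, then for every $\alpha$ and every $k$,
\begin{equation}\label{decay}
|\widehat V(k,z,t)|\le C'|k|^{-\alpha},\qquad |\widehat\theta(k,z,t)|\le C'\Theta(z)|k|^{-\alpha}
\end{equation}
on the box
\[
Q'=\{|z-z_0|<\tau/(4L),\ \ t_0-\tfrac14\min(\tau,t_0)<t<t_0\}.
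\]
The constant $C'$ depends only on $\alpha$, on $L$, on a lower bound for $\min(\tau,t_0)$, and on the quantities that determine $C_*$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Induction on the Truncation Frequency}

For $j=0,1,2,\dots$ let $N=2^jL$, and let $\lambda$ and $g$ be the corresponding weights. Put $Q_j=Q(\frac12+2^{-1-j/2})$, so that $Q_0=Q$. Choose a cutoff $0\le\chi\le1$ on $\R\times(0,t_0)$ that equals one on $Q_{j+1}$, vanishes outside $Q_j$, and satisfies
\[
\tau|\chi_t|+\frac\tau L|\chi_z|\le C2^{j/2}.
\]
It need not vanish at $t=0$ when $t_0<\tau$. Set $m=\lambda^5+L\lambda^4$ and define
\begin{align*}
X_j&=\iint_{Q_j}\big(L^2\rho_{\lambda^3}+L^{-1}\rho_{\lambda^6}\big),\\
\phi_j&=L^{-2}\iint_Q\|\Lambda^{-1}\Lambda_N^{5/2}f\|^2+1_{t_0<\tau}\,L^{-2}\int_\T\rho_m(z,0)\,dz,\\
A&=\tau\sup_t\int\chi\rho_m\,dz+\tau\iint\chi\rho_{dm},\qquad\qquad Z^2=\tau^2L\iint\chi^2\cW_{\lambda^5}.
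\end{align*}
Since $\sum_jN^{-1}\min(K,N)^5\le CK^4$ for every $K$, we have
\begin{equation}\label{start}
X_0+\sum_{j\ge0}2^{-j}\phi_j\le C\cE .
\end{equation}
We will also use the inequality $L^{5-n}\lambda^n\le L^2\lambda^3+L^{-1}\lambda^6$, valid for $3\le n\le6$.

Call $\mu$ \emph{admissible} if $\mu=\mu^{(5)}+L\mu^{(4)}$ with $\mu^{(p)}$ of order $p$. Then $|\mu|\le Cm$. We estimate the terms of \eqref{source} for admissible $\mu$.

First, $|v_a|\le1/\lambda_a$, so the cutoff terms satisfy
\begin{equation}\label{t1}
\tau\iint|\chi_t\rho_\mu+\chi_zJ_\mu|\le C2^{j/2}\iint_{Q_j}\rho_{m(1+L/\lambda)}\le C2^{j/2}X_j .
\end{equation}
Second, by Lemma \ref{lem-flux}(b),
\begin{equation}\label{t2}
\tau\iint\chi|\Pi_\mu|\le CZL^{-1/2}\Big(\iint_{Q_j}\big(\rho_{\lambda^6}+L^2\rho_{\lambda^4}\big)\Big)^{1/2}\le CZX_j^{1/2}.
\end{equation}
Third, consider the force at a frequency $K$. If $K\ge L$, then
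\[
\tau m\le2\tau\lambda^5\le2\big(L^{-2}K^{-2}\lambda^5\big)^{1/2}\big(\tau d(K)\lambda^5\big)^{1/2}.
\]
If $K<L$, then $\tau m\le2(L^{-2}K^{-2}\lambda^5)^{1/2}(\lambda^5)^{1/2}$. Hence
\begin{equation}\label{t3}
\tau\iint\chi|\langle f,\mu(S)V\rangle|\le C\phi_j^{1/2}(A+X_j)^{1/2}.
\end{equation}

Let $R=\phi_j+2^{j/2}X_j+ZX_j^{1/2}$. Multiply \eqref{bal} with $\mu=m$ by $\tau\chi$ and integrate. The contribution from $t=0$ is at most $\phi_j$, so \eqref{t1}--\eqref{t3} and Young's inequality give $A\le CR$. The same three estimates then give $\tau\cM(\mu)\le CR$ for every admissible $\mu$.

The weights $\lambda^5$ and $Lg\lambda^5$ are admissible, so \eqref{inter} gives $Z\le CR$. Therefore, if $X_j$ is smaller than an absolute constant $\varepsilon_1$, the term $ZX_j^{1/2}$ can be absorbed. We obtain
\begin{equation}\label{closed}
A+\tau\cM(\mu)\le C\big(\phi_j+2^{j/2}X_j\big)\qquad\text{for every admissible }\mu .
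\end{equation}

We now compare $X_{j+1}$ with $X_j$. Their weights agree at frequencies $K\le N$. At frequencies $K>N$ the weight in $X_{j+1}$ is at most $CL^{-1}N^6$, whereas $\tau d(K)m\ge(N/L)^2N^5$, because $d(K)/K^2$ is nondecreasing. Thus, if $X_j\le\varepsilon_1$,
\[
X_{j+1}\le X_j+C2^{-j}A\le\big(1+C2^{-j/2}\big)X_j+C2^{-j}\phi_j .
\]
The product $\prod_j(1+C2^{-j/2})$ converges. By \eqref{start} and induction, we can choose $\varepsilon_0$ so that $X_j\le C\cE\le\varepsilon_1$ for all $j$. In view of \eqref{start} and \eqref{closed}, we conclude that
\begin{equation}\label{Mbound}
\cM(\mu)\le C'N\qquad\text{for every }N=2^jL\text{ and every admissible }\mu .
\end{equation}

\subsection{Estimates Along Lines}

Given a speed $v\in\R$, define
\[
\epsilon_b=\min\big(1,|k_b|\,|v_b-v|\big).
\]
This number measures how transversally the wave $V_b$ crosses a line of speed $v$.

Let $\zeta(x)=\max(-1,\min(x,1))$. Let $\varphi\ge0$ be smooth, supported in $[\frac18,1]$, and equal to one on $[\frac14,\frac12]$. The function
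\[
\mu(s)=N^5\varphi(|s|/N)\,\zeta\big(N(s^{-1}-v)\big)
\]
is of order $5$, uniformly in $v$, and
\[
J_\mu-v\rho_\mu\ge N^4\sum_{N/4\le|k_b|\le N/2}\epsilon_b^2|V_b|^2 .
\]
We apply Lemma \ref{lem-bony} and \eqref{Mbound}, and we use Proposition \ref{prop-modes} for the modes with $|k_b|<L/4$. For every segment $\ell\subset Q(\frac12)$ of speed $v$ and every $M\ge1$, this gives
\begin{equation}\label{trace}
\int_\ell\ \sum_{|k_b|\ge M}\epsilon_b^2|V_b|^2\,dt\le C'M^{-3}.
\end{equation}

Suppose that $\ell$ ends at time $t$. Let $K\ge1$, $\kappa'\in\{1,\kappa\}$ and $\eta=1/29$. On each dyadic block $M\le|k_b|<2M$ we may use either \eqref{trace} with the Cauchy--Schwarz inequality, or Proposition \ref{prop-modes}. Hence
\begin{equation}\label{gain}
K\int_\ell e^{-\kappa'K^2(t-t')}\sum_b\epsilon_b|V_b|\,dt'\le C'\sum_{M\ \mathrm{dyadic}}\min\Big(M^{-1/2},\frac{M^{14}}K\Big)\le C'K^{-\eta}.
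\end{equation}

\subsection{Decay of the Fourier Modes}

Call a box \emph{interior} if it lies in $Q(\frac12)$, has its top at $t_0$, and has its sides and bottom at positive distance from those of $Q(\frac12)$. The box $Q'$ is interior. We prove \eqref{decay} on all interior boxes for $\alpha=-12+n\eta$, by induction on $n$. The case $n=0$ follows from Proposition \ref{prop-modes} and the definition of $\Theta$.

Assume that \eqref{decay} holds with exponent $\alpha$. Given an interior box, choose a slightly larger one. All speeds are at most one, so there is $t_*>0$ such that characteristics traced backward from the smaller box for a time $t_*$ remain in the larger box.

\subsubsection{The velocity}

Fix $a$, and let $K=|k_a|$ and $v=v_a$. Duhamel's formula along the characteristic $\ell$ gives
\[
|V_a(z,t)|\le C_*K^{12}e^{-K^2t_*}+\int_\ell e^{-K^2(t-t')}\big(|B(V)_a|+\Gamma|\widehat\theta(k_a)|\big)\,dt' .
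\]
By the induction hypothesis and \eqref{Thetaline}, the temperature contributes at most $C'K^{-\alpha-1/2}$.

For this choice of $v$ we have $\epsilon_b=\min(1,|s_b-s_a|/K)$. Thus $\min(|s_b-s_c|,K)\le K(\epsilon_b+\epsilon_c)$, and $\epsilon_b\ge\frac12$ when $|k_b|<K/2$. By \eqref{Ba} and symmetry,
\[
|B(V)_a|\le CK\sum_{k_b+k_c=k_a,\ |k_c|\ge K/2}\epsilon_b|V_b|\,|V_c| .
\]
If $\alpha\ge0$ or $|k_c|\le4K$, then $|V_c|\le C'K^{-\alpha}$. By \eqref{gain}, these terms contribute at most $C'K^{-\alpha-\eta}$. If $\alpha<0$ and $|k_c|>4K$, then $|k_b|>3K$ and $\epsilon_b=\epsilon_c=1$. By \eqref{trace}, these terms contribute at most $C'K^{-2}\le C'K^{-\alpha-\eta}$. Hence $|V_a|\le C'K^{-\alpha-\eta}$.

\subsubsection{The temperature}

If $\alpha<0$, then $\alpha+\eta\le0$, and the bound $|\widehat\theta|\le\Theta$ suffices. Let $\alpha\ge0$ and $K=|k|$. Since $\nabla_h\cdot\mathbf u=0$,
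\[
\big|(\partial_t+\kappa K^2)\widehat\theta(k)\big|\le|G|\,|\widehat w(k)|+\sum_l\min(K,|l|)\,|\widehat{\mathbf u}(k-l)|\,|\widehat\theta(l)| .
\]
We apply Duhamel's formula at a fixed height. Now $v=0$, so that $\epsilon_b=1$ for every $b$.

The initial term is at most $e^{-\kappa K^2t_*}\Theta$. The term containing $G$ contributes at most $C'\Theta K^{-\alpha-1}$. By \eqref{gain}, the terms with $|l|\ge K/2$ contribute at most $C'\Theta K^{-\alpha-\eta}$.

For the terms with $|l|<K/2$ we have $|k-l|>K/2$. By \eqref{trace} and the Cauchy--Schwarz inequality, they contribute at most $C'\Theta K^{-3/2}$, which is enough if $\alpha\le5/4$. If $\alpha>5/4$, the induction hypothesis bounds their contribution by
\[
C'\Theta K^{-2-\alpha}\sum_{0<|l|<K/2}|l|^{-1/4}\le C'\Theta K^{-\alpha-1/4}.
\]
Thus \eqref{decay} holds with exponent $\alpha+\eta$. Proposition \ref{prop-eps} is proved. \qed

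\section{Smooth Solutions}

In this section we prove Theorems \ref{thm-first}, \ref{thm-Pr} and \ref{thm-hyper}. Let $(V,\theta)$ be a maximal smooth solution, and assume that $T=T_*<\infty$. Let $\Sigma_*$ be the set of heights that have no neighborhood on which all spatial derivatives of the solution stay bounded up to time $T$. This set is compact. It is nonempty, by the continuation criterion of Subsection \ref{sec-energy}.

\subsection{Estimate of the Vertical Derivatives}

\begin{lemma}\label{lem-vert}
If $\cE\le\varepsilon_0$ for some box with $t_0=T$, then $z_0\notin\Sigma_*$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-eps}, all horizontal derivatives of $V$ are bounded on $\T^2\times I\times[0,T)$ for some open interval $I\ni z_0$. By \eqref{Theta}, $\Theta$ is bounded on $I$. Hence the same conclusion holds for $\theta$.

Choose $t_1<T$ so that the intervals $I(t)=\{|z-z_0|\le2T-t_1-t\}$ lie in $I$ for $t_1\le t<T$. A characteristic traced backward from $I(t)$ lies in $I(t')$ at each time $t'\in[t_1,t]$. Fix $n\ge3$ and define
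\[
Y_i(t)=\sup_{z\in I(t)}\ \sup_k\ |k|^n\big(|\partial_z^i\widehat V(k,z,t)|+|\partial_z^i\widehat\theta(k,z,t)|\big).
\]
We know that $Y_0$ is bounded. Suppose that $Y_0,\dots,Y_{i-1}$ are bounded, and apply $\partial_z^i$ to \eqref{Veq} and \eqref{e3}. Sequences on $\mathbb Z^2$ that decay like $|k|^{-n}$ form a convolution algebra. Therefore the Fourier coefficients of the source terms are at most $C_i|k|^{1-n}(1+Y_i)$, with a constant $C_i$ that depends on the solution. Duhamel's formula along characteristics gives
\[
Y_i(t)\le C_iY_i(t_1)+C_i\int_{t_1}^t(t-t')^{-1/2}\big(1+Y_i(t')\big)\,dt' .
\]
By the singular Gr\"onwall inequality, $Y_i$ is bounded. Since $i$ and $n$ are arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-first}}

Let $\nu=0$, $z_0\in\Sigma_*$ and $L=1/r$, with $r^2\le\min(1,T)$. By Lemma \ref{lem-vert} and \eqref{energy},
\[
\varepsilon_0<\cE\le r^{-3}\iint_Q\|\nabla_hV\|^2+C_*r .
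\]
This proves \eqref{conc} for small $r$, uniformly in $z_0$. Integrating \eqref{conc} over $z_0\in\Sigma_*$, we obtain
\[
\frac{\varepsilon_0}2|\Sigma_*|\le2\int_{T-r^2}^T\|\nabla_hV\|_2^2\,dt .
\]
The right-hand side tends to zero with $r$, so $|\Sigma_*|=0$. \qed

\subsection{Proof of Theorem \ref{thm-Pr}}

When $G_0=0$, the identities \eqref{thlevel} and \eqref{bal} give
\[
\int_0^T\|\Lambda f\|_2^2\,dt\le\frac{Ra^2}{2Pr}\|\theta_0\|_2^2,\qquad
\int_0^T\|\Lambda V\|_2^2\,dt\le\|V_0\|_2^2+\int_0^T\|f\|_2^2\,dt .
\]
Take $L=1$ and $t_0=T$. Then $\cE\le Cc_0$ for every $z_0$. If $Cc_0\le\varepsilon_0$, Lemma \ref{lem-vert} shows that $\Sigma_*$ is empty, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm-hyper}}

Let $\nu>0$ and $0<\delta<1$. Considering $K\le\delta L$ and $K>\delta L$ separately, we see that
\[
L^2\min(K,L)^3\le\delta^3L^5+\delta^{-2}K^5 .
\]
Also $\tau L^5\le1/\nu$. Hence, for $t_0=T$, every $z_0$ and all large $L$,
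\[
\cE\le\frac{C_*\delta^3}\nu+\frac1{\delta^2}\int_{T-\tau}^T\|\Lambda^{5/2}V\|_2^2\,dt+\frac{C_*}L .
\]
By \eqref{energy}, the function $\|\Lambda^{5/2}V\|_2^2$ is integrable on $(0,T)$. Choosing first $\delta$ small and then $L$ large, we obtain $\cE\le\varepsilon_0$. Again $\Sigma_*$ is empty, which is a contradiction. \qed

\section{Global Weak Solutions and Their Singular Set}

It remains to prove Theorem \ref{thm-weak}. Let $\sigma=0$. By Theorem \ref{thm-hyper}, the system with $\nu=1/n$, $\gamma=5$ and mollified initial data has a global smooth solution $(V^n,\theta^n)$. The constants $C_*$ are uniform in $n$.

\subsection{Passing to the Limit}

By \eqref{energy} and the equations, a subsequence converges weakly in $L^2(\Omega)$, uniformly on bounded time intervals, to a weakly continuous pair $(V,\theta)$. This pair takes the given initial data, and $\Lambda V,\Lambda\theta\in L^2(\Omega\times(0,T))$ for every $T$. Property (i) follows from Proposition \ref{prop-modes}.

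We have no strong compactness in $z$, so we pass to the limit in the products by the div--curl lemma of Murat and Tartar, in the following form \cite[Theorem 10.21]{FN}. Suppose that $X^n\rightharpoonup X$ in $L^4$ and $Y^n\rightharpoonup Y$ in $L^2$, and that $\operatorname{div}X^n$ and $\operatorname{curl}Y^n$ are precompact in $W^{-1,3/2}$. Then $X^n\cdot Y^n\to X\cdot Y$ in the sense of distributions.

Let $(F^n,v)$ be either $(V^n_c,v_c)$ or $(\widehat{\theta^n}(l),0)$. In the variables $(t,z)$ take
\[
X^n=(1,v_b)V^n_b,\qquad Y^n=(-v,1)F^n .
\]
The first field is bounded in $L^\infty$ by Proposition \ref{prop-modes}, and the second is bounded in $L^2$. By the equations and \eqref{energy}, the functions
\[
\operatorname{div}X^n=(\partial_t+v_b\partial_z)V_b^n,\qquad \operatorname{curl}Y^n=(\partial_t+v\partial_z)F^n
\]
are bounded in $L^1$. In two dimensions they are therefore locally precompact in $W^{-1,3/2}$. Since $X^n\cdot Y^n=(v_b-v)V_b^nF^n$, the product $V^n_bF^n$ converges to the product of the limits whenever $v_b\ne v$.

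This covers every product that occurs in the equations. Indeed $v_b\ne0$, and the coefficient of $V_bV_c$ in $B(V)$ vanishes when $v_b=v_c$. Moreover, in a fixed Fourier coefficient of a nonlinear term, the products with $|k_b|>M$ have total $L^1$ norm $O(M^{-2})$, uniformly in $n$, by \eqref{energy}. Hence $(V,\theta)$ is a global weak solution.

\subsection{Regular Points}

By Proposition \ref{prop-modes}, we may pass to a further subsequence along which $|V^n_a|^2$ converges weakly-$*$ in $L^\infty(\T\times(0,T))$ to a function $E_a$, for all $a$ and $T$. By \eqref{energy},
\[
\cD=\sum_a|k_a|^2E_a\in L^1(\T\times(0,T))\qquad\text{for every }T .
\]
It is essential that $\cD$ is an integrable function. The dissipation of $V^n$ might concentrate on a singular measure, but the criterion \eqref{E} does not see this concentration. Indeed, for fixed $L=1/r$, the modes with $|k|>M$ contribute at most $C_*L^5M^{-2}$ to its first term. Therefore
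\begin{equation}\label{limE}
\limsup_{n\to\infty}L^2\iint_{B_r}\|\Lambda_L^{3/2}V^n\|^2\le r^{-3}\iint_{B_r}\cD .
\end{equation}

Suppose that $t_1>0$ and
\[
\liminf_{r\to0}\,r^{-3}\iint_{B_r(z_0,t_1)}\cD<\frac{\varepsilon_0}2 .
\]
Fix $T>t_1+1$. Choose a small $r$ for which this quantity is below $\varepsilon_0/2$, and take $L=1/r$ and $t_0=t_1+r^2/8$. The corresponding values of $\tau$ increase to $r^2$ as $n\to\infty$. Thus, for large $n$, the box $Q$ lies in $B_r(z_0,t_1)$, and $Q'$ contains a fixed neighborhood of $(z_0,t_1)$.

The second term of \eqref{E} is at most $C_*r$, and the third vanishes. By \eqref{limE}, we have $\cE\le\varepsilon_0$ for all large $n$. Proposition \ref{prop-eps} then gives \eqref{decay} with constants independent of $n$. The corresponding functions $\Theta^n$ are bounded in $L^2(\T)$. So \eqref{decay} passes to the limit, with $\Theta$ replaced by a weak limit point of $\Theta^n$. Hence the regularity stated in (ii) holds near $(z_0,t_1)$.

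\subsection{The Size of the Singular Set}

Let $\Sigma$ be the set of points of $\T\times(0,\infty)$ that have no neighborhood as in (ii). It is relatively closed. We have shown that, at each point of $\Sigma$,
\[
\iint_{B_r}\cD\ge\frac{\varepsilon_0}4\,r^3\qquad\text{for all small }r .
\]
Let $F\subset\Sigma$ be compact, let $O\supset F$ be open and bounded, and let $\delta>0$. By the Vitali covering lemma, there are disjoint balls $B_{r_i}\subset O$ with $r_i<\delta$ such that the concentric balls $B_{5r_i}$ cover $F$ and
\[
\sum_ir_i^3\le\frac4{\varepsilon_0}\iint_O\cD .
\]
The area of $B_r$ is $4r^5$, so letting $\delta\to0$ shows that $F$ has area zero. Since $\cD$ is integrable, we can now choose $O$ so that the right-hand side is arbitrarily small. Thus $\mathcal P^3(F)=0$, and hence $\mathcal P^3(\Sigma)=0$. This proves (ii).

Finally, the projection of $B_r$ onto the $z$-axis has length $2r^3$. The projection of $\Sigma$ therefore has Lebesgue measure zero. This proves (iii) and completes the proof of Theorem \ref{thm-weak}. \qed

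\end{document}
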